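# Optimal Bandwidth of Squeezed-Light Measurement with Chirped Waveguide Optical Parametric Amplifiers and Second-Order Dispersion Compensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotically largest bandwidth over which one waveguide optical parametric amplifier (OPA) can generate squeezed light and a second can measure it. Suzuki et al. recently optimized the group-delay dispersion (GDD) placed between two uniformly poled OPAs. With uniform poling, however, the bandwidth grows at most as the fourth root of the pump power $P$ and stays bounded as the length $L$ increases. We give a closed-form pair of poling profiles, linear chirps with gain-dependent logarithmic corrections, for which a pure GDD aligns the quadratures across the band with a vanishing error. The bandwidth then grows as $(PL)^{1/2}$. It asymptotically attains, constant included, a bound valid for every poling profile and every phase compensator. We also prove that flat spectra of this width require, to leading order, all the GDD that the design uses. For the power–length products and total efficiency of the reported experiment, the supremum of the frequency offset with 5 dB of squeezing is 12.1 THz, compared with the observed 5.9 THz. All results are analytical.

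## 1. Introduction

Squeezed light supplies the entanglement used in continuous-variable quantum information processing [1], and its bandwidth limits the rate at which independent modes can be processed. Single-pass waveguide OPAs generate it over several terahertz [2]. Since electronic detectors cannot follow such signals, the noise is read out by phase-sensitive amplification (PSA) in a second OPA [3,4].

This readout requires the squeezed and amplified quadratures to coincide at every frequency, and dispersion separates them. Suzuki et al. [5] showed that a uniform waveguide with GDD $D$ and squeezing parameter $r$ contributes an effective GDD of $D\tanh r/(2r)$. By canceling it with silica plates, they observed 5 dB of squeezing out to 5.9 THz. Related gain-dependent phases are analyzed in Ref. [6]. The rule of Ref. [5] removes the leading term of the rotation at the carrier, and it operates within the phase-matching band of a uniform grating.

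There are several ways to widen that band. Dispersion engineering reduces the waveguide dispersion itself [7] and has recently given 56 THz of gain bandwidth [8]. It is complementary to our problem, in which the dispersion is given. Detuning the phase matching also helps [9], but only by a bounded factor. Chirped poling provides wide, flat gain [10], at the cost of a rapidly rotating squeezing axis. Horoshko and Kolobov [11] found that a linear chirp gives a flat spectrum with a complicated angle, whereas a nonlinear chirp gives an approximately quadratic angle with a frequency-dependent gain. Interferometers built from chirped crystals accordingly show spectral fringes [12,13]. For classical amplifiers, Charbonneau-Lefort et al. [14] proposed tandem chirped gratings that flatten both gain and group delay. We borrow from them the idea of letting one chirp undo the delay of another.

Here we optimize the poling and the compensation together. We construct profiles that give flat squeezing, flat measurement gain and aligned quadratures with a pure GDD, and we prove that their bandwidth is asymptotically optimal. We then bound from below the GDD that any poling requires. The upper bound on the bandwidth follows from a classical trace formula [15]. To our knowledge, its attainment with a GDD compensator and the lower bound on the compensation are new.

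## 2. Theory

The system consists of a squeezer (index 1), a compensator and a measurement OPA (index 2). We first define its bandwidth and bound it. We then present the optimal design, the minimum compensation and the effect of loss. The proofs are given in Appendices A and B.

### 2.1 Two-stage OPA with arbitrary poling

We assume undepleted monochromatic pumps, first-order quasi-phase matching and a group-velocity dispersion $k_2>0$. Up to a common phase, the sidebands $\psi=(\hat a(\Omega),\hat a^\dagger(-\Omega))^T$ obey

$$
\frac{d\psi}{dz}=\begin{pmatrix} ix & q_j(z)\\ q_j^*(z) & -ix\end{pmatrix}\psi,\qquad x=\tfrac12k_2\Omega^2,\qquad |q_j(z)|\le g_j, \tag{1}
$$

for $0\le z\le L$. The domain positions set the phase of $q_j$, and the duty cycle can reduce its modulus. The bound $g_j^2$ is proportional to the pump power. A shorter waveguide is represented by $q_j=0$ on the side away from the compensator. Constant $q_j$ gives the model of Ref. [5].

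Each transfer matrix has a Bloch–Messiah decomposition with $a_j\ge0$,

$$
A_j=R(\alpha_j)S(a_j)R(\beta_j),\quad R(\phi)=\begin{pmatrix}e^{i\phi}&0\\0&e^{-i\phi}\end{pmatrix},\quad S(a)=\begin{pmatrix}\cosh a&\sinh a\\ \sinh a&\cosh a\end{pmatrix}. \tag{2}
$$

The compensator applies $R(\phi_{\rm dc})$. For a pure GDD $D_{\rm dc}$, we have $\phi_{\rm dc}=\phi_0-\ell x$, where $\ell=-D_{\rm dc}/k_2$ and $\phi_0$ is set by the relative pump phase. In vacuum units, the quadrature amplified by the second OPA has variance

$$
V=\cosh2a_1-\sinh2a_1\cos\Phi,\qquad \Phi=2(\alpha_1+\phi_{\rm dc}+\beta_2)-\pi \pmod{2\pi}. \tag{3}
$$

A spectrum analyzer records the photon number $N$ relative to its value $N_0$ for vacuum input. Multiplying the matrices gives

$$
\frac{N}{N_0}=\frac{\sinh^2(a_2-a_1)}{\sinh^2a_2}+(V-e^{-2a_1})\coth a_2, \tag{4}
$$

which tends to $V$ at high gain. A transmittance $\eta$ between the stages replaces $V$ by $1-\eta+\eta V$, and acts on $N/N_0$ in the same way.

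Fix targets $s_1,s_2>0$. We say that the system *covers* an interval $\mathcal I$ of width $W$ if

$$
V(x)\le e^{-2s_1}\quad\text{and}\quad a_2(x)\ge s_2\qquad\text{for all }x\in\mathcal I. \tag{5}
$$

Changing the poling period, $q_j\to q_je^{2ix_0z}$, turns $A_j(x)$ into $R(x_0L)A_j(x-x_0)$. Any covered interval can therefore be moved to $[0,W]$, where it corresponds to all offsets up to $\Omega_{\max}=\sqrt{2W/k_2}$.

### 2.2 Bandwidth limits set by the waveguides

Since $V\ge e^{-2a_1}$, Eq. (5) requires $a_j\ge s_j$ in both stages.

Consider a uniform grating of coupling $g$, phase matched at $x_0$. For $|x-x_0|>g$ it has $\sinh a=g|\sin kL|/k$, with $k^2=(x-x_0)^2-g^2$. This implies $\tanh a\le g/|x-x_0|$. Hence, for any lengths, detunings and compensator,

$$
W_{\rm uniform}\le 2\min_j g_j\coth s_j. \tag{6}
$$

The factor 2 is absent if the gratings are phase matched at the carrier. In either case $\Omega_{\max}=O(P^{1/4})$, uniformly in $L$.

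For a general profile, Eq. (1) is a Zakharov–Shabat system and satisfies the trace formula [15]

$$
\int_{-\infty}^{\infty}\ln\cosh^2a_j(x)\,dx=\pi\int_0^L|q_j|^2dz. \tag{7}
$$

Therefore every poling and every function $\phi_{\rm dc}(x)$ obey

$$
W\le W_*\equiv\pi KL,\qquad K=\min_j\frac{g_j^2}{h_j},\qquad h_j=\ln\cosh^2s_j. \tag{8}
$$

This bound ignores the alignment of the quadratures. We show next that alignment costs asymptotically no bandwidth, even when only a GDD is available.

### 2.3 Dispersion compensation with matched chirps

Define

$$
b=\pi K,\qquad \nu_j=h_j/\pi,\qquad \xi=\sqrt b\,z,\qquad \sigma=x/\sqrt b,\qquad n=\sqrt b\,L .
$$

The interval $0\le x\le W_*$ becomes $0\le\sigma\le n$. Our design is

$$
\boxed{\begin{aligned}
&q_j=\sqrt{\nu_jb}\;e^{i[\xi^2+p_j(\xi)]},\qquad D_{\rm dc}=-k_2L,\\
&p_1(\xi)=-\nu_1\ln(1+n-\xi),\qquad p_2(\xi)=-\nu_2\ln(1+\xi).
\end{aligned}} \tag{9}
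$$

It respects the pump limits, because $\nu_jb=h_jK\le g_j^2$.

**Main result.** There are a phase $\phi_0$ and a constant $C$, depending only on $s_1$ and $s_2$, such that for every $d\ge2$ the design (9) satisfies

$$
|a_1-s_1|+|a_2-s_2|+|\Phi|\le C\,\frac{\ln d}{d}\qquad\text{for all }\sigma\in[d,n-d]. \tag{10}
$$

Let $W_{\rm opt}$ be the supremum of the widths that can be covered with a pure GDD. For large $n$, and with $C'$ depending only on the targets,

$$
\left(1-C'\sqrt{\frac{\ln n}{n}}\right)\pi KL\;\le\;W_{\rm opt}\;\le\;\pi KL. \tag{11}
$$

The optimal offset is thus $\Omega_{\max}\simeq\sqrt{2\pi KL/k_2}\propto(PL)^{1/2}$. It exceeds that of every uniform pair by a factor growing at least as $\sqrt n$. By Eq. (8), an arbitrary phase shaper could not improve the leading term. The limit $n\to\infty$ is reached either by raising the pump power or by lengthening the waveguides at fixed $PL$.

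**Physical interpretation.** Appendix B shows that, up to constants and errors of order $\ln d/d$,

$$
\begin{aligned}
2\alpha_1&=2xL-\sigma^2+\nu_1\ln(n-\sigma)+p_1(\sigma),\\
2\beta_2&=\sigma^2-\nu_2\ln\sigma-p_2(\sigma).
\end{aligned} \tag{12}
$$

Each sideband pair is squeezed near $\xi=\sigma$ in the first waveguide and amplified near the same position in the second. The waveguide length between these points is $L$ for every frequency. The terms $\sigma^2$ therefore cancel, and the GDD removes $2xL$.

The logarithms are phase shifts accumulated away from phase matching, of the kind known from Zakharov–Manakov asymptotics [16]. They carry the gain dependence that appears as $\tanh r/(2r)$ for uniform poling. As functions of $x/W_*$, they are nonlinear and their variation does not shrink as $n$ grows, so no GDD can remove them. The corrections $p_j$ cancel them in the poling pattern.

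### 2.4 Minimum amount of dispersion compensation

The GDD in Eq. (9) grows with the bandwidth, and causality forces it to do so. Suppose that two waveguides of *any* lengths and poling cover a width $W$ with a pure GDD, $\ell\ge0$. Appendix A proves that

$$
\tanh s_1\tanh s_2\le t_1t_2+\frac{4\sqrt{g_1g_2}}{W},\qquad t_j=\sqrt{1-e^{-\pi g_j^2\ell/W}}. \tag{13}
$$

The inequality also holds with either $t_j$ replaced by $\max_{\mathcal I}\tanh a_j$.

For $\ell=0$ it gives $W\le4\sqrt{g_1g_2}\coth s_1\coth s_2$. Without an external compensator, no poling escapes the $P^{1/4}$ law.

Now let $W/\sqrt{g_1g_2}\to\infty$ at fixed targets. Assume either that the pumps are balanced, $g_1^2/h_1=g_2^2/h_2$, or that the spectra are flat, $\max_{\mathcal I}a_j\to s_j$. Then

$$
|D_{\rm dc}|\ge(1-o(1))\frac{k_2W}{\pi K}=(1-o(1))\frac{k_2^2\Omega_{\max}^2}{2\pi K}. \tag{14}
$$

To see this, put $\mu=\pi K\ell/W$ and note that $\tanh^2s_j=1-e^{-h_j}$. For balanced pumps, $t_j^2=1-e^{-h_j\mu}$ in both stages, so Eq. (13) forces $\liminf\mu\ge1$. For flat spectra, keep $t_j$ for the stage that attains $K$ and replace the other factor as allowed above. The same conclusion follows.

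The design (9) reaches Eq. (14). With balanced pumps and a budget $|D_{\rm dc}|\le D_{\max}$, the optimum is therefore

$$
W_{\rm opt}=(1+o(1))\,\pi K\min\{L,\;D_{\max}/k_2\} \tag{15}
$$

as $\sqrt K\min\{L,D_{\max}/k_2\}\to\infty$.

### 2.5 Effect of optical loss

Let each waveguide have uniformly distributed signal loss with total transmittance $T$, while $q_j$ remains as in Eq. (9). Let $\eta$ be the transmittance between the waveguides. As $n\to\infty$ at fixed $T$,

$$
\frac{N}{N_0}\to1-\eta T+\eta T\,\frac{\sinh^2(s_2-s_1)}{\sinh^2s_2}, \tag{16}
$$

uniformly for $x/W_*$ in any compact subset of $(0,1)$. The normalized spectrum stays flat and the compensation is unchanged, so the $P^{1/2}$ scaling survives loss. Every frequency does suffer the full loss of one waveguide, which is more than in a uniform high-gain pair.

## 3. Design examples

### 3.1 Limits for the parameters of the reported experiment

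The nominal parameters of Ref. [5] are $k_2=101~\mathrm{fs^2/mm}$, $g_1L_1=1.497$ with $L_1=22$ mm, and $g_2L_2=2.993$ with $L_2=45$ mm. As in that work, we lump all losses into $\eta=0.79$.

Five decibels of squeezing then requires $e^{-2s_1}=0.13447$, or $h_1=0.872$. We ask for 15 dB of measurement gain, or $h_2=2.130$. This is slightly more than the 14.7 dB that the uniform model gives at 5.9 THz. The second stage is the limiting one, and $W_*=\pi g_2^2L_2/h_2=0.294~\mathrm{mm^{-1}}$.

**Table 1.** Largest frequency offset with 5 dB of squeezing.

| Configuration | Resource shared with Ref. [5] | Offset |
|---|---|---|
| Measured in Ref. [5] | – | 5.9 THz |
| Uniform, matched at the carrier, Eq. (6) | pump power | ≤ 5.97 THz |
| Uniform, any detuning, Eq. (6) | pump power | ≤ 8.44 THz |
| Optimal poling and GDD, Eq. (11) | power–length product | 12.1 THz (supremum) |
| Finite design of Sec. 3.2 | pump power | ≥ 12.9 THz |

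The supremum of 12.1 THz is approached by longer, more weakly pumped waveguides. We do not claim that it is reached at 45 mm.

### 3.2 A finite design with explicit constants

The constant in Eq. (10) has not been evaluated. We therefore add a finite example in which every error is bounded explicitly. It uses the exactly solvable chirped hyperbolic secant [17]:

$$
q_j=\frac{c_j}{z_0}\left[\cosh\frac{z-L/2}{z_0}\right]^{-1+2im},\qquad m=8,\quad c_1=1.8,\quad c_2=2.4,\quad L=17z_0 . \tag{17}
$$

With $\lambda_j=\sqrt{m^2+c_j^2}$, the compensation is

$$
D_{\rm dc}=-k_2\left[L-1.215\,z_0\ln(\lambda_1\lambda_2/m^2)\right]. \tag{18}
$$

Appendix C proves that $V<0.132$ and $e^{2a_2}>34$ for all $|x|\le6/z_0$. With $g_2=c_2/z_0$, the targets of Sec. 3.1 are thus met over $W=5g_2$. No uniform pair exceeds $2.14g_2$.

At the coupling of Ref. [5], this gives 12.9 THz with $L=0.61$ m. Most of that length consists of weakly coupled tails that simplify the error bound. The example shows that the uniform limit is broken at finite parameters, but it is not optimized for fabrication.

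## 4. Conclusion

A second-order compensator suffices to reach the ultimate bandwidth of a two-stage OPA, provided that the gain-dependent rotation is canceled in the poling. The optimal offset is asymptotically $\sqrt{2\pi KL/k_2}$, which raises the pump-power exponent from $1/4$ to $1/2$. For flat spectra or balanced pumps, the GDD of the design is also asymptotically the smallest possible.

These conclusions hold within Eq. (1), and no experiment or simulation is reported. The optimality statements assume lumped loss. Higher-order dispersion is covered if $x$ is read as the even part of $k(\omega_0+\Omega)-k(\omega_0)$ and the compensator phase remains linear in $x$. The best profile at $gL\approx3$, the value in Ref. [5], remains to be determined.

## Appendix A: Causality and the compensation bound

### A.1 Analytic properties of one waveguide

Replace $x$ by $\zeta=x+iy$ with $y\ge0$, and let $G=e^{i\zeta z}A$, where $A$ propagates from $0$ to $z$. Then

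$$
G'=\begin{pmatrix}2i\zeta&q\\q^*&0\end{pmatrix}G,\qquad \det G=e^{2i\zeta z}.
$$

Define $w=G_{12}/G_{22}$ and $\tilde w=G_{21}/G_{22}$. On the real axis, $w=e^{2i\alpha}\tanh a$ and $\tilde w=e^{2i\beta}\tanh a$. Transposing $G$ shows that $\tilde w$ is the function $w$ of the reversed profile $q^*(L-z)$.

We have

$$
w'=2i\zeta w+q-q^*w^2,\qquad w(0)=0,\qquad \ln G_{22}=\int_0^z q^*w\,dz'. \tag{A1}
$$

The first equation gives $|w|'\le-2y|w|+g(1-|w|^2)$ while $|w|\le1$. By comparison,

$$
|w|,\,|\tilde w|\le\min\{\tanh gL,\;\rho\},\qquad \frac{\rho}{1-\rho^2}=\frac{g}{2y},\quad 0<\rho\le1. \tag{A2}
$$

Thus $w$, $\tilde w$ and $\ln G_{22}$ are bounded and analytic in the upper half-plane. On the real axis $|G_{22}|=\cosh a\ge1$. The maximum principle for the bounded function $1/G_{22}$ then gives $|G_{22}|\ge1$ throughout.

For completeness, we recall how Eq. (7) follows. At $\zeta=iy$,

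$$
2y\,w(z)=\int_0^z2y\,e^{-2y(z-z')}(q-q^*w^2)\,dz',
$$

which tends to $q$ in $L^2$ as $y\to\infty$. Hence $2y\ln G_{22}(iy)\to\int|q|^2dz$. Poisson's formula gives

$$
2y\ln|G_{22}(iy)|=\frac1\pi\int\frac{y^2}{x^2+y^2}\ln\cosh^2a(x)\,dx,
$$

and monotone convergence yields Eq. (7).

### A.2 Proof of Eq. (13)

Let $w_1$ be $w$ for the squeezer, and let $w_2$ be $\tilde w$ for the measurement OPA. Let $\hat w_j$ be the same quantities when only the length $\ell$ adjacent to the compensator is kept. If a waveguide is shorter than $\ell$, set $\hat w_j=w_j$. The truncation uses the causality that also underlies layer-peeling synthesis of Bragg gratings [18].

**Effect of the distant part.** Let $G$ describe the retained part of the squeezer, and let $w_0$ be the output ratio of the discarded part. Composing the two matrices gives

$$
w_1-\hat w_1=\frac{G_{11}w_0+G_{12}}{G_{21}w_0+G_{22}}-\frac{G_{12}}{G_{22}}
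=\frac{e^{2i\zeta\ell}\,w_0}{G_{22}^2\,(1+w_0G_{21}/G_{22})}.
$$

By Eq. (A2) and $|G_{22}|\ge1$, the function $e^{-2i\zeta\ell}(w_1-\hat w_1)$ is bounded and analytic, with modulus at most $g_1/(2y)$. Reversal gives the corresponding statement for the second stage.

Consequently $H=e^{-2i\zeta\ell}(w_1w_2-\hat w_1\hat w_2)$ is bounded and analytic. Its modulus is at most 2 on the real axis, and hence everywhere. Writing the difference as $(w_1-\hat w_1)w_2+\hat w_1(w_2-\hat w_2)$ and using $\rho\le g/(2y)$ also gives $|H|\le g_1g_2/(2y^2)$.

Deform $\mathcal I$ into the two vertical rays above its endpoints. Then

$$
\left|\int_{\mathcal I}H\,dx\right|\le2\int_0^\infty\min\left\{2,\frac{g_1g_2}{2y^2}\right\}dy=4\sqrt{g_1g_2}. \tag{A3}
$$

**Consequence of the targets.** With $\chi=e^{i\Phi}\tanh a_1$, Eq. (3) reads

$$
V=\frac{|1-\chi|^2}{1-|\chi|^2}\ge\frac{1-\operatorname{Re}\chi}{1+\operatorname{Re}\chi}.
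$$

Equation (5) therefore implies $\operatorname{Re}\chi\ge\tanh s_1$. On $\mathcal I$ we obtain

$$
\operatorname{Re}\left[-e^{2i\phi_0-2ix\ell}w_1w_2\right]=\tanh a_2\operatorname{Re}\chi\ge\tanh s_1\tanh s_2 .
$$

Denote the average over $\mathcal I$ by $\langle\cdot\rangle$. Equation (A3) and the Cauchy–Schwarz inequality give

$$
\tanh s_1\tanh s_2\le\langle|\hat w_1|^2\rangle^{1/2}\langle|\hat w_2|^2\rangle^{1/2}+4\sqrt{g_1g_2}/W.
$$

Jensen's inequality and Eq. (7), applied to the retained parts, give

$$
-\ln\left(1-\langle|\hat w_j|^2\rangle\right)\le\left\langle-\ln(1-|\hat w_j|^2)\right\rangle\le\pi g_j^2\ell/W.
$$

Thus $\langle|\hat w_j|^2\rangle\le t_j^2$, which proves Eq. (13). The argument also allows $\hat w_j=w_j$ for either stage. That choice replaces $t_j$ by $\max_{\mathcal I}\tanh a_j$. ∎

## Appendix B: Transfer matrix of the corrected chirp

We drop the stage index where possible. All implied constants are uniform for $\nu$ in compact subsets of $(0,\infty)$.

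### B.1 Reference solutions

Put $t=\xi-\sigma$ and factor $R(\sigma\xi-\sigma^2/2)$ out of $\psi$. The remaining propagator $Y(t,t_0)$ satisfies

$$
Y'=B_pY,\qquad B_p=\sqrt\nu\begin{pmatrix}0&e^{i(t^2+p)}\\e^{-i(t^2+p)}&0\end{pmatrix},\qquad p=p(\sigma+t),
$$

and

$$
A=R(\sigma n-\sigma^2/2)\,Y(n-\sigma,-\sigma)\,R(\sigma^2/2). \tag{B1}
$$

First take $p=0$, and write $\Sigma=\operatorname{diag}(1,-1)$. Let $E(t)$ be the Hermitian off-diagonal matrix with $E_{12}=\sqrt\nu\,e^{it^2}/(2it)$. Then $E'=B_0+O(t^{-2})$ and $B_0E=i\nu\Sigma/(2t)$. For large $|t|$, the substitution $Y=(I+E)Z$ gives

$$
Z'=\left[\frac{i\nu}{2t}\Sigma+O(t^{-2})\right]Z.
$$

The leading term generates a rotation, and the remainder is integrable. There are therefore solutions of $\Psi'=B_0\Psi$ with

$$
\Psi_\pm(t)=R\left(\tfrac\nu2\ln|t|\right)+O(1/|t|),\qquad t\to\pm\infty. \tag{B2}
$$

They belong to SU(1,1), because $\Psi^\dagger\Sigma\Psi$ and $\det\Psi$ are conserved. On its own half-line, each solution is bounded together with its inverse, and its off-diagonal entries are $O(1/(1+|t|))$.

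The connection matrix $Q=\Psi_+^{-1}\Psi_-$ depends only on $\nu$. Rosenbluth's gain formula, which is exact for this equation, states that $|Q_{22}|^2=e^{\pi\nu}$ [10,11]. Since $\pi\nu=\ln\cosh^2s$, the squeezing parameter of $Q$ is $s$.

### B.2 Effect of the logarithmic correction

On the respective half-lines define $X_\pm=R(p/2)\Psi_\pm R(-p/2)$. Differentiation gives

$$
X_\pm'=B_pX_\pm+\tfrac i2p'[\Sigma,X_\pm],
$$

and hence

$$
(X_\pm^{-1}Y)'=-\tfrac i2p'\,X_\pm^{-1}[\Sigma,X_\pm]\,(X_\pm^{-1}Y). \tag{B3}
$$

The commutator contains only the off-diagonal entries of $X_\pm$. The integrated norm of the coefficient in Eq. (B3) is therefore $O(J)$, where

$$
J=\int_0^n\frac{|p'(\xi)|\,d\xi}{1+|\xi-\sigma|}.
$$

Let $d'\ge d$ denote $n-\sigma$ for the first stage and $\sigma$ for the second. Splitting the integral at $\xi=\sigma$ gives

$$
\frac J\nu\le\int_0^\infty\frac{dt}{(1+d'+t)(1+t)}+\int_0^{d'}\frac{dt}{(1+d'-t)(1+t)}
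=\frac{\ln(1+d')}{d'}+\frac{2\ln(1+d')}{d'+2}.
$$

Thus $J=O(\ln d/d)$. By Grönwall's inequality, any two points of the waveguide on the same half-line satisfy

$$
Y(t,t_0)=X_\pm(t)X_\pm(t_0)^{-1}+O(J). \tag{B4}
$$

In particular, all partial propagators are uniformly bounded. For $t_0\le-1$ and $t\ge1$, compose two such expressions at zero and use Eq. (B2):

$$
Y(t,t_0)=R\!\left(\frac{\nu\ln t+p(\sigma)}2\right)Q\,R\!\left(-\frac{\nu\ln|t_0|+p(\sigma)}2\right)+O\!\left(J+\frac1t+\frac1{|t_0|}\right). \tag{B5}
$$

### B.3 Proof of Eqs. (10) and (11)

Insert Eq. (B5) into Eq. (B1). Since $s>0$, the quantities $a$, $e^{2i\alpha}$ and $e^{2i\beta}$ are Lipschitz functions of the matrix near the leading term. We obtain $a_j=s_j+O(\ln d/d)$ and, using $\sigma n=xL$, Eq. (12).

For the choices in Eq. (9),

$$
\Phi=\text{const}+\nu_1\ln\frac{n-\sigma}{1+n-\sigma}-\nu_2\ln\frac{\sigma}{1+\sigma}+O\!\left(\frac{\ln d}d\right).
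$$

Both logarithms are $O(1/d)$, and $\phi_0$ removes the constant. This proves Eq. (10) for large $d$. Bounded $d$ is covered by enlarging $C$.

To meet Eq. (5) exactly, build the design for the targets $s_j+\varepsilon$. Take $\varepsilon=2C\ln d/d$, with $C$ uniform near the original targets. For large $d$, Eq. (10) gives

$$
a_j\ge s_j+\varepsilon/2,\qquad V\le e^{-2s_1-\varepsilon}+O(\varepsilon^2)\le e^{-2s_1}.
$$

Raising the targets reduces $K$ and $n$ by factors $1-O(\varepsilon)$. The covered width is therefore $W_*[1-O(\ln d/d)-O(d/n)]$. Choosing $d=\sqrt{n\ln n}$ proves the lower bound in Eq. (11). The upper bound is Eq. (8). ∎

### B.4 Distributed loss

Write $T=e^{-\kappa L}$, and let $A_z$ be the lossless propagator from $z$ to $L$. Loss adds $-\kappa(M-I)$ to the evolution of the covariance matrix $M$, so that

$$
M_{\rm out}=TA_0M_{\rm in}A_0^\dagger+\int_0^L\kappa e^{-\kappa(L-z)}A_zA_z^\dagger\,dz.
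$$

Put $f=x/W_*$. By Eqs. (B4) and (B5), $A_zA_z^\dagger$ equals $A_0A_0^\dagger+o(1)$ for $z<fL$ and $I+o(1)$ for $z>fL$. These estimates are uniform outside $|\xi-\sigma|\le\sqrt n$, and that region contributes $O(n^{-1/2})$. Hence

$$
M_{\rm out}=TA_0M_{\rm in}A_0^\dagger+(T^{1-f}-T)A_0A_0^\dagger+(1-T^{1-f})I+o(1).
$$

This describes a transmittance $T^f$, followed by the lossless OPA and a transmittance $T^{1-f}$.

The total transmittance between the two lossless operations is $T^{1-f}\eta T^f=\eta T$. The loss before the squeezer acts on vacuum. The loss after the amplifier multiplies $N$ and $N_0$ equally. Equations (4) and (10) now give Eq. (16). ∎

## Appendix C: Verification of the finite design

### C.1 Untruncated profile

Let $\tau=(z-L/2)/z_0$ and $u=xz_0$, and first extend Eq. (17) to all $\tau$. After $R(u\tau)$ is factored out, the coupling is $F=c(\cosh\tau)^{-1+2im}e^{-2iu\tau}$. The second column of the propagator obeys $y_1'=Fy_2$ and $y_2'=F^*y_1$, and it starts from $(0,1)^T$.

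With $v=(1+\tanh\tau)/2$, eliminating $y_1$ gives

$$
v(1-v)\partial_v^2y_2+\left[\tfrac12-i(m+u)-(1-2im)v\right]\partial_vy_2-c^2y_2=0.
$$

Thus $y_2={}_2F_1(-im+i\lambda,-im-i\lambda;\tfrac12-i(m+u);v)$. Applying the limits at $v\to1$ [19, Eqs. 15.4.20 and 15.4.23] to $y_2$ and to $y_1=y_2'/F^*$ gives

$$
Y_{22}=\frac{\Gamma(\frac12-i(u+m))\,\Gamma(\frac12-i(u-m))}{\Gamma(\frac12-i(u+\lambda))\,\Gamma(\frac12-i(u-\lambda))},\qquad
Y_{12}=\frac{\Gamma(\frac12-i(u+m))\,\Gamma(\frac12+i(u-m))}{2^{2im}c\,\Gamma(i\lambda-im)\,\Gamma(-i\lambda-im)}.
$$

The reference transfer matrix is $A^\infty=R(xL/2)\,Y\,R(xL/2)$.

**Gain.** The reflection formula for $\Gamma$ yields

$$
\sinh^2a=\frac{\cosh2\pi\lambda-\cosh2\pi m}{\cosh2\pi m+\cosh2\pi u}.
$$

For $m=8$ and $|u|\le6$, this equals $e^{2\pi(\lambda-m)}-1$ within a relative error of $10^{-5}$. With $\lambda_1=8.2$ and $\lambda_2=8.35224\ldots$, we find

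$$
3.459<e^{a_1}<3.460,\qquad 5.877<e^{a_2}<5.880. \tag{C1}
$$

**Angle.** The $u$ dependence of $Y_{12}$ is the same in both stages, so it cancels from $\Phi$. Let $\vartheta(t)=\arg\Gamma(\frac12+it)$, which is odd. Then

$$
\Phi=\text{const}+2x(L-\ell)-\sum_j\int_m^{\lambda_j}\left[\vartheta'(y+u)-\vartheta'(y-u)\right]dy. \tag{C2}
$$

The series for the digamma function gives, for $t>0$,

$$
\vartheta'(t)-\ln t=\operatorname{Re}\sum_{k\ge0}\left[\int_k^{k+1}\frac{dv}{v+it}-\frac1{k+\frac12+it}\right].
$$

The error kernel of the midpoint rule is at most $1/8$. The modulus of this sum is therefore at most $\frac18\int_0^\infty2|v+it|^{-3}dv=1/(4t^2)$. It follows that the integrand in Eq. (C2) differs from $2\operatorname{artanh}(u/y)$ by at most $1/16+1/256<0.0665$.

Next, $|\operatorname{artanh}v-1.215v|<0.063$ for $|v|\le3/4$. Indeed, this odd function has the value $0.0617$ at $v=3/4$ and $-0.0626$ at its only positive critical point, $v=0.4207$.

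Equation (18) cancels the linear term $2.43u/y$ after integration, and $\phi_0$ cancels the constant. Since $\sum_j(\lambda_j-m)<0.553$,

$$
|\Phi|<0.553\,(0.126+0.0665)<0.107.
$$

Equations (3) and (C1) then give $V<0.0836+5.945\,(0.107)^2/2<0.1177$, so that $\sqrt V<0.3431$.

### C.2 Truncation

Each discarded tail $|\tau|>8.5$ has integrated coupling at most $\delta_j=2c_je^{-8.5}$. Its propagator and the inverse differ from $I$ by at most $e^{\delta_j}-1$ in operator norm. Therefore $\|A_j-A_j^\infty\|\le(e^{2\delta_j}-1)e^{a_j}$, which gives

$$
\|A_1-A_1^\infty\|<0.0052,\qquad \|A_2-A_2^\infty\|<0.0118.
$$

The gain of the finite amplifier exceeds $(5.877-0.012)^2>34$.

The lower entries of $A_2^\infty$ have moduli above 2.85 and 3.02. Hence $\beta_2$ changes by at most

$$
\tfrac12\left[\arcsin\frac{0.0118}{2.85}+\arcsin\frac{0.0118}{3.02}\right]<0.0041.
$$

Finally, Eq. (3) is equivalent to $\sqrt V=\|A_1^\dagger R(-\phi_{\rm dc}-\beta_2)(1,1)^T\|/\sqrt2$. For the finite pair, the triangle inequality gives

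$$
\sqrt V<0.3431+0.0052+3.46\times0.0041<0.363.
$$

Thus $V<0.132$ throughout $|u|\le6$. ∎
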